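\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{la}{Lemma}[section]
\newtheorem{prop}[la]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\sub}{\subseteq}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\evol}{evol}
\begin{document}
\begin{center}
{\Large\bf Almost local automorphisms of quantum spin\\[2mm]
systems form a regular Lie group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
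\end{center}

\begin{abstract}\noindent
The time evolutions of a quantum spin system with rapidly decaying interactions obey Lieb--Robinson bounds. We show that, in every lattice dimension, the automorphisms obeying such a bound form a regular Fr\'echet--Lie group, whose identity component consists exactly of the time evolutions. Thus the Lie algebra of almost local derivations is integrable, and the Lieb--Robinson theorem has a converse near the identity.
\end{abstract}
{\footnotesize {\em Classification}: 22E65 (primary); 46L57, 46L60, 58C15, 82C10.}

\section*{Introduction and statement of results}

A \emph{quantum spin system} on $\Z^d$ is a family of matrix algebras $A_x=M_{n_x}(\C)$, $x\in\Z^d$. Let $U_x$ be the unitary group of $A_x$, let $A_{\rm loc}$ be the algebraic tensor product of the $A_x$, and let $A$ be its $C^*$-completion. A $*$-automorphism $\alpha$ of $A$ is \emph{almost local} if it satisfies a Lieb--Robinson bound
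\begin{equation}\tag{LR}
\|[\alpha(u),v]\|\leq f(x-y)\qquad(x,y\in\Z^d,\ u\in U_x,\ v\in U_y)
\end{equation}
with a function $f$ that decays faster than every power. These automorphisms form a group $G$. It contains the time evolutions of Hamiltonians with rapidly decaying interactions \cite{LR,NSY}, which are the transformations used to define phases of gapped systems. We answer the question whether these time evolutions form a Lie group, and determine how they lie inside $G$.

To describe the topology and the Lie algebra, put $\br{z}:=1+\max_i|z_i|$ for $z\in\Z^d$. For $b\in A$, a linear map $\varphi\colon A_{\rm loc}\to A$ and $s\geq0$, let
\begin{gather*}
\omega_y(b):=\tfrac12\sup_{v\in U_y}\|[v,b]\|,\qquad
\|b\|_{x,s}:=\max\Big\{\|b\|,\ \sup_y\,\br{x-y}^s\omega_y(b)\Big\},\\
\|\varphi\|_s:=\sup_x\sup_{u\in U_x}\|\varphi(u)\|_{x,s}.
\end{gather*}
Note that $\|b\|_{x,0}=\|b\|$. The group $G$ consists of the automorphisms for which all $\|\alpha\|_s$ are finite, and we topologize it by the distances $\|\alpha-\beta\|_s$. Let $\cg$ be the space of $*$-derivations $\delta\colon A_{\rm loc}\to A$ for which all $\|\delta\|_s$ are finite. By Lemma~\ref{proj}, these are the sums $\sum_x[h_x,\cdot\,]$ with $h_x^*=-h_x$ and $\sup_x\|h_x\|_{x,s}<\infty$ for all $s$. So $\cg$ is the Fr\'echet--Lie algebra of uniformly almost local derivations of Kapustin and Sopenko \cite{KS}.

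An \emph{evolution} of a path $\gamma\in C([0,1],\cg)$ is a continuous curve $\eta\colon[0,1]\to G$ with
\begin{equation}\label{ode}
\eta_t(b)=b+\int_0^t\eta_\tau(\gamma_\tau(b))\,d\tau\qquad(b\in A_{\rm loc}).
\end{equation}
The endpoints $\eta_1$ of evolutions are called \emph{locally generated}. A Lie group is \emph{regular} \cite{Mil} if every smooth path in its Lie algebra is the left logarithmic derivative of a curve starting at the identity, whose endpoint depends smoothly on the path. Finally, a \emph{lattice symmetry} is a $*$-automorphism $\theta$ of $A$ for which there is $z\in\Z^d$ with $\theta(A_x)=A_{x+z}$ for all $x$.

\head{Theorem.} {\em For every $d\in\N$ and every quantum spin system on $\Z^d$, we have:
\begin{itemize}
\item[\rm(a)] The topological group $G$ is a regular Fr\'echet--Lie group with Lie algebra $\cg$. Its identity component is the set of locally generated automorphisms.
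\item[\rm(b)] Let $N:=450(d+1)$. For each $R\geq1$ there is $\ve>0$, depending only on $d$ and $R$, such that every $\alpha\in G$ with
\[
\|\alpha\|_N\leq R\qquad\mbox{and}\qquad\|\alpha-\id\|_0\leq\ve
\]
is locally generated. The generating path can be chosen to commute with all lattice symmetries that commute with $\alpha$.
\end{itemize}}

Proposition~\ref{main} gives a stronger form of regularity and an equivariant version of (a). The $n_x$ need not be bounded, and $n_x=1$ is allowed. Hence (b) holds with the same $\ve$ for all systems on finite or infinite subsets of $\Z^d$.

For rapidly decaying $f$, let $G_f$ be the set of automorphisms satisfying (LR).

\head{Corollary.} {\em
\begin{itemize}
\item[\rm(a)] An automorphism is locally generated if and only if it can be joined to the identity by a $\|.\|_0$-continuous path inside some $G_f$.
\item[\rm(b)] Let all $n_x$ be equal. For each $f$, the translation invariant elements of $G_f$ fall into finitely many classes modulo endpoints of evolutions of translation invariant paths.
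\end{itemize}}

\begin{proof}
All norms $\|.\|_s$ are bounded on $G_f$. By Lemma~\ref{aut}, there is thus $\ve_f>0$ such that part (b) of the theorem applies to $\alpha\beta^{-1}$ whenever $\alpha,\beta\in G_f$ and $\|\alpha-\beta\|_0\leq\ve_f$. Subdividing a path gives sufficiency in (a). Conversely, all norms are bounded along an evolution, which therefore stays in some $G_f$.

For translation invariant $\alpha,\beta$, we have $\|\alpha-\beta\|_0=\sup_{u\in U_0}\|\alpha(u)-\beta(u)\|$. By (\ref{tail}) below, the restrictions $\alpha|_{A_0}$ with $\alpha\in G_f$ can be uniformly approximated by contractions from $A_0$ to a finite-dimensional subalgebra of $A$. So the set in (b) is covered by finitely many sets of $\|.\|_0$-diameter at most $\ve_f$.
\end{proof}

\head{Remark A.} The closest earlier work on part (a) is \cite{KS}. There the Lie algebra $\cg$ is introduced, paths in $\cg$ are integrated to paths of automorphisms, and a calculus of smooth families is developed. Whether the endpoints form a Lie group is left open. This is not a formal matter: even a Banach--Lie algebra need not belong to a Banach--Lie group \cite{EK}. Nor does regularity follow from completeness of the model space \cite{HS}.

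\head{Remark B.} A shift satisfies (LR) but need not be locally generated, so the Lieb--Robinson theorem has no unrestricted converse. For $d=1$, Ranard, Walter and Witteveen \cite{RWW} extended the index of \cite{GNVW} to automorphisms with tails and showed that it is the only obstruction. They also allow slower decay than we do. Their proof cuts the chain at single points, and they leave higher dimensions open. For $d\geq2$, much is known about automorphisms of finite range (see \cite{FHH}), but we know of no earlier form of part (b) of the theorem, or of the corollary, for automorphisms with tails.

\head{Remark C.} Our starting point is the method of Gl\"ockner and Neeb \cite{GN}. They prove regularity of unit groups of continuous inverse algebras by summing the Picard series, using a bound for $n$-fold products in which the seminorm on the factors does not depend on $n$. The method does not apply to $\cg$ directly, since our estimates lose some decay with each derivation. We apply it to a majorant in a convolution algebra, and to a Neumann series. In both cases all factors but one can be measured in a single fixed norm; see (\ref{nfold}) and (\ref{neumann}). The resulting bounds are linear in the high norms, as required for Moser's form of Newton's method \cite{Mos}.

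Majorizing commutators by iterated integrals goes back to \cite{LR}. Averaging over unitary groups, as in the appendix, is a standard device of perturbation theory (cf.\ \cite{Chr}), and an estimate like (\ref{diff}) occurs in \cite{RWW}. Our chart is an infinite version of the classical coordinates of the second kind.

\head{Remark D.} Two questions are not answered here.
\begin{itemize}
\item[(a)] What is the group of components of $G$ for $d\geq2$?
\item[(b)] What is the least exponent $N$ for which part (b) of the theorem holds?
\end{itemize}

\section{Notation and preliminary estimates}\label{prelim}

This section collects the estimates used later. The three lemmas are proved in Appendix~A.

\head{Conventions.} We put $\ell:=d+1$ and $c:=3\ell$; thus $\sum_z\br{z}^{-\ell}<\infty$. The indices $s,q\geq0$ and the radii $r\geq1$ are real. The ball $B(x,r):=\{y\colon\br{x-y}\leq r\}$ has at most $(2r)^d$ points. Unless stated otherwise, $\ls$ denotes an inequality up to a constant that depends only on $d$ and the indices of the norms.

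\head{Partial traces.} For $\Lambda\sub\Z^d$, let $A_\Lambda$ be the $C^*$-algebra generated by the $A_x$ with $x\in\Lambda$. The normalized partial trace $E_\Lambda\colon A\to A_\Lambda$ is the pointwise limit of the successive averages $b\mapsto\int_{U_y}vbv^*\,dv$ over the sites $y\notin\Lambda$. Hence
\begin{equation}\label{tele}
\|b-E_\Lambda b\|\leq2\sum_{y\notin\Lambda}\omega_y(b).
\end{equation}
Moreover, $\omega_y(E_\Lambda b)$ is at most $\omega_y(b)$, and it vanishes if $y\notin\Lambda$. Treating the sites inside and outside $B(x,r)$ separately, we obtain
\begin{equation}\label{tail}
\|E_{B(x,r)}b\|_{x,s+q}\leq r^s\|b\|_{x,q},\qquad
\|b-E_{B(x,r)}b\|_{x,q}\ls r^{-s}\|b\|_{x,s+q+\ell}.
\end{equation}
The \emph{dyadic pieces} of $b$ at $x$ are $b^{(0)}:=E_{B(x,1)}b$ and $b^{(n)}:=E_{B(x,2^n)}b-E_{B(x,2^{n-1})}b$. They satisfy
\begin{equation}\label{dyad}
\|b^{(n)}\|_{x,q}\ls2^{-ns}\|b\|_{x,s+q+\ell}.
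\end{equation}
For $x\neq y$, the balls of radius $\br{x-y}/2$ about $x$ and $y$ are disjoint. So (\ref{tail}) also gives
\begin{equation}\label{comm}
\|[a,b]\|\ls\br{x-y}^{-s}\big(\|a\|_{x,s+\ell}\|b\|+\|a\|\,\|b\|_{y,s+\ell}\big),
\end{equation}
which is trivial for $x=y$.

\head{Fr\'echet spaces.} Let $A_\infty$ be the Fr\'echet algebra of all $b\in A$ with $\|b\|_{x,s}<\infty$ for all $s$. It does not depend on $x$, and $A_{\rm loc}$ is dense in it by (\ref{tail}). Let $L$ be the Fr\'echet space of families $\varphi$ of linear maps $A_x\to A$, $x\in\Z^d$, with $\|\varphi\|_s<\infty$ for all $s$. By restriction, $G$ and $\cg$ are subsets of $L$. Since the norms are weighted suprema,
\begin{equation}\label{interp}
\|\varphi\|_s\leq\|\varphi\|_0^{1-s/q}\|\varphi\|_q^{s/q}\qquad(s<q),
\end{equation}
and likewise in $A_\infty$. In particular, \emph{a bounded sequence which converges in the norm of index $0$ converges in every norm}.

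\begin{la}\label{aut}
For $\alpha,\beta\in G$ and $b\in A_\infty$, we have $\|\alpha^{-1}\|_s=\|\alpha\|_s$ and
\begin{align}
\|\alpha(b)\|_{x,s}&\ls\|b\|_{x,s+\ell}+\|\alpha\|_{s+\ell}\|b\|,\label{act}\\
\|\alpha(b)-\beta(b)\|&\ls\|\alpha-\beta\|_0\|b\|_{x,c}.\label{diff}
\end{align}
Hence $\|\alpha\beta\|_s\ls\|\alpha\|_{s+c}+\|\beta\|_{s+c}$ and $\|\alpha\beta^{-1}-\id\|_0\ls\|\alpha-\beta\|_0\|\beta\|_c$. Moreover, $G$ is a topological group and acts continuously on $A_\infty$.
\end{la}

\head{Interactions.} An \emph{interaction} is a family $h=(h_x)_{x\in\Z^d}$ of skew-adjoint elements of $A$ such that $|h|_s:=\sup_x\|h_x\|_{x,s}<\infty$ for all $s$. We write $\delta_h(b):=\sum_x[h_x,b]$. Order $\Z^d$ lexicographically. For $\varphi\in L$, define
\begin{equation}\label{defh}
V_x:=\int_{U_x}\varphi(u)u^*\,du,\qquad
h(\varphi)_x:=\tfrac12E_{\{y\colon y\geq x\}}(V_x-V_x^*),\qquad
P\varphi:=\delta_{h(\varphi)}.
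\end{equation}
Then $\|V_x\|_{x,s}\leq\|\varphi\|_s$, and so $|h(\varphi)|_s\leq\|\varphi\|_s$. The last part of the next lemma says that an automorphism near $\id$ differs from $\id$ by an element of $\cg$, up to an almost quadratic error.

\begin{la}\label{proj}
For an interaction $h$ and $b\in A_\infty$, the series $\delta_h(b)$ converges in $A_\infty$, and
\begin{equation}\label{der}
\|\delta_h(b)\|_{x,s}\ls|h|_{s+2\ell}\|b\|+|h|_0\|b\|_{x,s+2\ell}.
\end{equation}
The map $P$ is a real linear projection of $L$ onto $\cg$, with $\|P\varphi\|_s\ls\|\varphi\|_{s+c}$. If $\alpha\in G$ and $\varphi=\alpha-\id$, then
\begin{equation}\label{quad}
\|\varphi-P\varphi\|_0\ls r^c\|\varphi\|_0^2+r^{-s}\|\varphi\|_{s+c}\qquad\mbox{for all $r\geq1$.}
\end{equation}
\end{la}

Thus $\cg$ is closed in $L$, and its elements extend to continuous derivations of $A_\infty$. We can therefore form commutators and $\Ad(\alpha)X:=\alpha X\alpha^{-1}$. For $X\in\cg$, let $T_rX\in\cg$ be the derivation given by the truncated interaction $(E_{B(x,r)}h(X)_x)_x$.

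\begin{la}\label{lie}
The map $\Ad\colon G\times\cg\to\cg$ is continuous. For $X,Y\in\cg$ and $\alpha\in G$,
\begin{gather}
\|[X,Y]\|_s\ls\|X\|_{s+c}\|Y\|_0+\|X\|_0\|Y\|_{s+c},\label{bra}\\
\|\Ad(\alpha)X\|_s\ls\|X\|_{s+c}+\|\alpha\|_{s+c}\|X\|_0,\label{Ad}\\
\|T_rX\|_{s+q}\ls r^{s+c}\|X\|_q,\qquad\|X-T_rX\|_q\ls r^{-s}\|X\|_{s+q+c}.\label{trunc}
\end{gather}
\end{la}

\head{Smooth maps.} We use the calculus of \cite{Mil,Nee}. A continuous map $F$ on an open subset of a Fr\'echet space is $C^1$ if its directional derivative $dF$ exists and is jointly continuous. It is $C^{n+1}$ if, in addition, $dF$ is $C^n$. Consequently, if $F$ is continuous and $dF$ is obtained by composing copies of $F$ with smooth maps, then $F$ is smooth by induction.

\section{Picard iteration of paths of derivations}

Let $\cS$ be the convolution algebra of rapidly decreasing functions on $\Z^d$, with norms $p_s(J):=\sum_z\br{z}^s|J(z)|$. It is a continuous inverse algebra, isomorphic to $C^\infty({\mathbb T}^d)$. Since $\br{z_1+\cdots+z_n}\leq n\max_i\br{z_i}$, its $n$-fold products satisfy
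\begin{equation}\label{nfold}
p_s(J_1*\cdots*J_n)\leq n^s\sum_{i=1}^np_s(J_i)\prod_{j\neq i}p_0(J_j).
\end{equation}
We abbreviate $\cC:=C([0,1],\cg)$.

\begin{la}[Picard iteration]\label{picard}
Each $\gamma\in\cC$ has a unique evolution $\eta^\gamma$. Furthermore:
\begin{itemize}
\item[\rm(a)] $\|\eta^\gamma_t\|_s\leq1+C\int_0^1\|\gamma_\tau\|_{s+c}\,d\tau$, where $C$ depends only on $d$, $s$ and an upper bound for $\int_0^1\|\gamma_\tau\|_c\,d\tau$.
\item[\rm(b)] For $\xi\in\cC$, define $\Gamma(\gamma,\xi)\in\cC$ by $\Gamma(\gamma,\xi)_t:=\Ad(\eta_t^\gamma)\xi_t$. Then $\eta_t^{\gamma+\xi}=\eta_t^{\Gamma(\gamma,\xi)}\eta_t^\gamma$.
\item[\rm(c)] The map $\cC\times[0,1]\to G$, $(\gamma,t)\mapsto\eta^\gamma_t$ is continuous.
\end{itemize}
\end{la}

\begin{proof}
\emph{Finite systems.} Let $h_{z,n}(t)\in A_{B(z,2^n)}$ be the dyadic pieces of $h(\gamma_t)_z$ at $z$. For $j\in\N$, let $H(t)=H_j(t)$ be the sum of the $h_{z,n}(t)$ with $\br z\leq j$ and $n\leq j$. The equation $w'=wH$, $w(0)=1$ has a unitary solution in a matrix algebra. Put $\eta^j_t(b):=w(t)bw(t)^*$.

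Fix $u\in U_x$ and let $a(t):=(\eta_t^j)^{-1}(u)$, so that $a'=-[H,a]$. For $v\in U_y$, we have
\[
(vav^*-a)'=-[vHv^*,vav^*-a]-[vHv^*-H,a].
\]
The first term on the right generates an isometric flow. Therefore
\[
\|[v,a(t)]\|\leq\|[v,u]\|+\int_0^t\|[vH(\tau)v^*-H(\tau),a(\tau)]\|\,d\tau.
\]
Only the pieces with $y\in B(z,2^n)$ contribute to $vHv^*-H$. Also, (\ref{tele}), applied to the complement of $\Lambda$, gives $\|[g,a]\|\leq4\|g\|\sum_{y'\in\Lambda}\omega_{y'}(a)$ for $g\in A_\Lambda$. Thus the function $f_t(y):=\omega_y(a(t))$ satisfies
\[
f_t\leq{\bf1}_{\{x\}}+\int_0^tJ_\tau*f_\tau\,d\tau,\qquad
J_\tau:=4\sum_{n\geq0}2^{(n+1)d}\sup_z\|h_{z,n}(\tau)\|\,{\bf1}_{B(0,2^{n+1})}.
\]
By (\ref{dyad}), $J$ is a continuous path in $\cS$, and
\[
p_s(J_\tau)\ls\sum_n2^{n(s+2d)}\sup_z\|h_{z,n}(\tau)\|\ls\|\gamma_\tau\|_{s+c}.
\]
We iterate the inequality for $f_t$. Put $I:=\int_0^1J_\tau\,d\tau$. As $0\leq f_t\leq1$, the $n$-th remainder is at most $p_0(I)^n/n!$. So $f_t(x+\cdot\,)$ is bounded by the Picard series of $J$ in $\cS$. Since $\cS$ is commutative, this series is at most $\sum_nI^{*n}/n!$. Now (\ref{nfold}) yields
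\[
\|\eta_t^j\|_s=\|(\eta^j_t)^{-1}\|_s\leq1+p_s(I)\sum_{n\geq1}\frac{n^{s+1}p_0(I)^{n-1}}{n!}.
\]
This is the bound in (a), uniformly in $j$.

\emph{Passage to the limit.} Let $b$ range over a bounded subset of $A_\infty$. By (\ref{act}), so do all $(\eta^j_t)^{\pm1}(b)$. By (\ref{comm}) and (\ref{dyad}), $\|[h_{z,n}(\tau),b]\|$ is at most a constant times $2^{-n}\br z^{-\ell}$. Hence
\[
\eta^i_t(\eta^j_t)^{-1}(b)-b=\int_0^t\eta_\tau^i\big([H_i(\tau)-H_j(\tau),(\eta^j_\tau)^{-1}(b)]\big)\,d\tau
\]
tends to $0$ in norm as $i,j\to\infty$, uniformly in $t$ and $b$. Applied to $b$ and to $\eta_t^j(b)$, this shows that $(\eta_t^j)^{-1}(b)$ and $\eta^j_t(b)$ converge uniformly in $t$. The limits define mutually inverse automorphisms $\eta_t^{-1}$ and $\eta_t$. The bound in (a) and equation (\ref{ode}) pass to the limit. By (\ref{ode}), $\eta$ is Lipschitz for $\|.\|_0$, so it is continuous in $G$ by (\ref{interp}).

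\emph{Uniqueness, (b) and (c).} For any evolution $\eta$ of $\gamma$, equation (\ref{ode}) extends to $b\in A_\infty$ by density. Writing $\eta_{t'}^{-1}-\eta_t^{-1}=-\eta_{t'}^{-1}(\eta_{t'}-\eta_t)\eta_t^{-1}$, we find that
\begin{equation}\label{inv}
\tfrac{d}{dt}\eta_t^{-1}(b)=-\gamma_t(\eta_t^{-1}(b))
\end{equation}
in norm. The right side is continuous in $A_\infty$, so integration shows that (\ref{inv}) holds in $A_\infty$. If $\zeta$ is an evolution of $\gamma+\xi$, it follows that
\[
\tfrac d{dt}\zeta_t\eta_t^{-1}(b)=\zeta_t\xi_t\eta_t^{-1}(b)=\zeta_t\eta_t^{-1}\big((\Ad(\eta_t)\xi_t)(b)\big).
\]
For $\xi=0$ this gives uniqueness, and in general it gives (b). By (b), (\ref{ode}), (\ref{diff}) and (\ref{Ad}), we have $\sup_t\|\eta_t^{\gamma+\xi}-\eta_t^\gamma\|_0\to0$ as $\xi\to0$. Together with (a) and (\ref{interp}), this proves (c).
\end{proof}

We write $\evol(\gamma):=\eta_1^\gamma$ and $\Theta(\gamma,\xi):=\int_0^1\Gamma(\gamma,\xi)_t\,dt$.

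\begin{la}\label{calc}
The map $\Theta\colon\cC\times\cC\to\cg$ is smooth. For $\gamma,\xi\in\cC$ and $Y\in\cg$,
\begin{gather}
\Ad(\eta_t^\gamma)Y=Y+\int_0^t\Ad(\eta_\tau^\gamma)[\gamma_\tau,Y]\,d\tau,\label{Adint}\\
\|\evol(\gamma+\xi)\evol(\gamma)^{-1}-\id-\Theta(\gamma,\xi)\|_0\ls\Big(\int_0^1\|\Gamma(\gamma,\xi)_t\|_c\,dt\Big)^2.\label{taylor}
\end{gather}
\end{la}

\begin{proof}
To obtain (\ref{Adint}), differentiate $\eta_tY\eta_t^{-1}(b)$ using (\ref{inv}). Next, let $\nu:=\Gamma(\gamma,\xi)$. By Lemma~\ref{picard}(b), the map on the left of (\ref{taylor}) sends $u\in U_x$ to $\int_0^1(\eta_t^\nu-\id)(\nu_t(u))\,dt$. Since $\|\eta^\nu_t-\id\|_0\leq\int_0^1\|\nu_\tau\|_0\,d\tau$, the estimate follows from (\ref{diff}).

The map $\Gamma$ is linear in $\xi$, and it is continuous by Lemmas~\ref{lie} and \ref{picard}(c). For any $\nu\in\cC$ and $\lambda\neq0$, Lemma~\ref{picard}(b) and (\ref{Adint}) give
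\[
\frac{\Gamma(\gamma+\lambda\nu,\xi)_t-\Gamma(\gamma,\xi)_t}{\lambda}
=\int_0^t\Ad\big(\eta_\tau^{\lambda\Gamma(\gamma,\nu)}\big)[\Gamma(\gamma,\nu)_\tau,\Gamma(\gamma,\xi)_t]\,d\tau.
\]
The integrand is continuous in $(\lambda,\tau,t)$, also at $\lambda=0$. So the quotient tends to $[\int_0^t\Gamma(\gamma,\nu)_\tau\,d\tau,\Gamma(\gamma,\xi)_t]$, uniformly in $t$. This expresses $d\Gamma$ through $\Gamma$ and a continuous bilinear map. Hence $\Gamma$ and $\Theta$ are smooth.
\end{proof}

\section{A parametrization by infinite products}

For $X\in\cg$, put $\Delta_0X:=T_1X$ and $\Delta_nX:=T_{2^n}X-T_{2^{n-1}}X$. By (\ref{trunc}), we have $X=\sum_n\Delta_nX$ and
\begin{equation}\label{Delta}
\|\Delta_nX\|_q\ls2^{-ns}\|X\|_{s+q+c},\qquad\|\Delta_nX\|_q\ls2^{n(q+c)}\|X\|_0.
\end{equation}
Let $\chi(t):=\max\{0,4-16|t-\frac34|\}$ and $\chi_n(t):=2^n\chi(2^nt)$. Then $\chi_n$ has support $[2^{-n-1},2^{-n}]$ and integral $1$. By (\ref{Delta}), the formula
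\[
(\sigma X)_t:=\sum_{n\geq0}\chi_n(t)\Delta_nX
\]
defines a continuous linear map $\sigma\colon\cg\to\cC$. The path $\sigma X$ vanishes at $t=0$ and $t=1$, and
\begin{equation}\label{sigma}
\int_0^1(\sigma X)_t\,dt=X,\qquad\int_0^1\|(\sigma X)_t\|_s\,dt\ls\|X\|_{s+2c}.
\end{equation}
We set
\[
\Phi(X):=\evol(\sigma X),\qquad M(X)Y:=\Theta(\sigma X,\sigma Y),\qquad k:=5c.
\]
One may think of $\Phi(X)$ as the product $\cdots e^{\Delta_2X}e^{\Delta_1X}e^{\Delta_0X}$. Its logarithmic derivative $M(X)$ conjugates $\Delta_nY$ only by factors of index at least $n$, and these are very close to the identity. This is what makes $M(X)$ invertible.

\begin{la}\label{param}
There is $\rho\in\,]0,1]$, depending only on $d$, such that the following holds for all $X$ in $W:=\{X\in\cg\colon\|X\|_{2k}<\rho\}$ and all $Y\in\cg$.
\begin{itemize}
\item[\rm(a)] $\|\Phi(X)\|_s\ls1+\|X\|_{s+k}$.
\item[\rm(b)] $\|M(X)Y-Y\|_0\leq\frac12\|Y\|_0$. The operator $M(X)$ is invertible, with
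\[
\|M(X)^{-1}Y\|_s\ls\|Y\|_s+\|X\|_{s+k}\|Y\|_0,
\]
and $(X,Y)\mapsto M(X)^{-1}Y$ is smooth on $W\times\cg$.
\item[\rm(c)] $\|\Phi(X+Y)\Phi(X)^{-1}-\id-M(X)Y\|_0\ls\|Y\|_k^2$.
\item[\rm(d)] If $X+Y\in W$, then $\|Y\|_0\leq4\|\Phi(X+Y)\Phi(X)^{-1}-\id\|_0$. In particular, $\Phi$ is injective on $W$.
\end{itemize}
\end{la}

\begin{proof}
Let $\|X\|_{2k}\leq1$ and $\eta:=\eta^{\sigma X}$. Lemma~\ref{picard}(a) and (\ref{sigma}) give
\begin{equation}\label{etaX}
\|\eta_t\|_s\ls1+\|X\|_{s+3c},
\end{equation}
which proves (a).

(b) Put $K(X)Y:=M(X)Y-Y$. By (\ref{Adint}) and the position of the supports of the $\chi_n$,
\[
K(X)Y=\sum_{m\geq n\geq0}\int_0^1\!\!\int_0^t\chi_m(\tau)\chi_n(t)\Ad(\eta_\tau)[\Delta_mX,\Delta_nY]\,d\tau\,dt.
\]
For $m\geq n$, the estimates (\ref{bra}) and (\ref{Delta}) show that
\begin{align*}
\|[\Delta_mX,\Delta_nY]\|_s&\ls\big(2^{mc}\|\Delta_mX\|_{s+c}+2^{m(s+2c)}\|\Delta_mX\|_0\big)\|Y\|_0\\
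&\ls2^{-m}\|X\|_{s+4c}\|Y\|_0.
\end{align*}
Using (\ref{Ad}), (\ref{etaX}) and $\sum_m(m+1)2^{-m}<\infty$, we get $\|K(X)Y\|_s\ls\|X\|_{s+k}\|Y\|_0$. For small $\rho$, this implies $\|K(X)Y\|_0\leq\frac12\|Y\|_0$, and then
\begin{equation}\label{neumann}
\|K(X)^nY\|_s\ls2^{-n}\|X\|_{s+k}\|Y\|_0\qquad(n\geq1)
\end{equation}
with a constant independent of $n$. So the Neumann series $Q(X,Y):=\sum_{n\geq0}(-K(X))^nY$ converges in $\cg$, inverts $M(X)$ and obeys the asserted bound. This bound and the identity
\[
Q(X',Y)-Q(X,Y)=-Q\big(X',(M(X')-M(X))Q(X,Y)\big)
\]
show first that $Q$ is continuous. They then show that $dQ$ exists and is composed of $Q$ and the derivative of the smooth map $(X,Y)\mapsto M(X)Y$. Hence $Q$ is smooth.

(c) By (\ref{Ad}), (\ref{sigma}) and (\ref{etaX}), we have $\int_0^1\|\Gamma(\sigma X,\sigma Y)_t\|_c\,dt\ls\|Y\|_{4c}$. Now apply (\ref{taylor}).

(d) By (\ref{interp}), $\|Y\|_k^2\leq\|Y\|_0\|Y\|_{2k}\leq2\rho\|Y\|_0$. For small $\rho$, the left side of (c) is therefore at most $\frac14\|Y\|_0$, while $\|M(X)Y\|_0\geq\frac12\|Y\|_0$.
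\end{proof}

We now show that $\Phi(W)$ is a neighbourhood of the identity in the whole group $G$. Note that $N=30k$.

\begin{la}\label{newton}
For each $R\geq1$ there is $\ve(R)>0$, depending only on $d$ and $R$, such that every $\alpha\in G$ with $\|\alpha\|_{30k}\leq R$ and $\|\alpha-\id\|_0\leq\ve(R)$ equals $\Phi(X)$ for a unique $X\in W$. If such $\alpha$ range over a bounded subset of $L$, then the corresponding $X$ form a bounded subset of $\cg$.
\end{la}

\begin{proof}
Uniqueness holds by Lemma~\ref{param}(d). Let $r_0\geq2$, to be chosen later, and put $r_{j+1}:=r_j^{3/2}$. Starting from $X_0:=0$, and as long as $X_j\in W$, define
\begin{gather*}
\varphi_j:=\alpha\Phi(X_j)^{-1}-\id,\qquad Z_j:=M(X_j)^{-1}P\varphi_j,\\
Y_j:=T_{r_j}Z_j,\qquad X_{j+1}:=X_j+Y_j.
\end{gather*}
In this proof, implied constants may depend on $R$, but not on $j$ or $r_0$.

\emph{Step 1: the high norms.} Put $b_j(s):=\|\alpha\|_s+\|X_j\|_s\geq1$. By Lemmas~\ref{aut}, \ref{proj} and \ref{param}(a), both $\|\varphi_j\|_s$ and $\|P\varphi_j\|_s$ are $\ls b_j(s+2k)$. In particular $\|P\varphi_j\|_0\ls1$. Lemma~\ref{param}(b) therefore gives $\|Z_j\|_s\ls b_j(s+2k)$. For $s\geq2k$, we deduce from (\ref{trunc}) that $\|Y_j\|_s\ls r_j^{3k}b_j(s)$. Thus there is a constant $C_s$ with
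\[
r_{j+1}^{-7k}\,b_{j+1}(s)\leq C_s\,r_j^{-k/2}\cdot r_j^{-7k}\,b_j(s).
\]
The product $\prod_j\max\{1,C_sr_j^{-k/2}\}$ is bounded independently of $r_0\geq2$. Hence $b_j(s)\ls r_j^{7k}\|\alpha\|_s$ for $s\geq2k$, and
\begin{equation}\label{high}
\|\varphi_j\|_s+\|Z_j\|_s\ls r_j^{7k}\|\alpha\|_{s+2k}\qquad(s\geq0).
\end{equation}

\emph{Step 2: one iteration.} Let $\mu\geq10k$ and $D\geq1$, and suppose that
\[
\|\varphi_j\|_0\leq Dr_j^{-\mu}\qquad\mbox{and}\qquad\|\alpha\|_{2\mu+10k}\leq D.
\]
In this step, constants may also depend on $\mu$ and $D$. Apply (\ref{quad}) and (\ref{trunc}) with $r=r_j$ and $s=2\mu+7k$. In view of (\ref{high}), we get
\begin{equation}\label{err}
\|\varphi_j-P\varphi_j\|_0+\|Z_j-Y_j\|_0\ls r_j^{k-2\mu}.
\end{equation}
Hence $\|Z_j\|_0\leq2\|P\varphi_j\|_0\ls r_j^{-\mu}$, and (\ref{trunc}) yields
\begin{equation}\label{incr}
\|Y_j\|_q\ls r_j^{q+k-\mu}\qquad(q\geq0).
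\end{equation}
Since $P\varphi_j=M(X_j)Z_j$, (\ref{err}) also gives $\|\varphi_j-M(X_j)Y_j\|_0\ls r_j^{k-2\mu}$.

Assume now that $X_{j+1}\in W$. Then $\beta:=\Phi(X_{j+1})\Phi(X_j)^{-1}$ satisfies $\|\beta\|_c\ls1$, and $\varphi_{j+1}=(\id+\varphi_j)\beta^{-1}-\id$. By Lemmas~\ref{aut} and \ref{param}(c),
\begin{equation}\label{gain}
\begin{split}
\|\varphi_{j+1}\|_0&\ls\|\id+\varphi_j-\beta\|_0\ls\|\varphi_j-M(X_j)Y_j\|_0+\|Y_j\|_k^2\\
&\ls r_j^{4k-2\mu}\leq r_j^{-8\mu/5}=r_{j+1}^{-16\mu/15}.
\end{split}
\end{equation}

\emph{Step 3: choice of $r_0$.} Take $\mu=10k$ and $D=R$. Let $C$ be a constant that is valid in (\ref{gain}), and in (\ref{incr}) for $q=2k$. Choose $r_0$ so large that
\[
C\sum_{j\geq0}r_j^{-7k}\leq\rho/2\qquad\mbox{and}\qquad Cr_0^{-k}\leq1,
\]
and put $\ve(R):=r_0^{-10k}$. Suppose that $X_i\in W$ and $\|\varphi_i\|_0\leq r_i^{-10k}$ for all $i\leq j$; this is true for $j=0$. Then (\ref{incr}) gives $\|X_{j+1}\|_{2k}\leq\rho/2$. So (\ref{gain}) applies and gives $\|\varphi_{j+1}\|_0\leq Cr_j^{-16k}\leq r_{j+1}^{-10k}$. The iteration therefore never stops.

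\emph{Step 4: convergence.} Keep $r_0$ fixed. We know that $\sup_jr_j^\mu\|\varphi_j\|_0<\infty$ for $\mu=10k$. If this holds for some $\mu\geq10k$, then it holds for $16\mu/15$ by Step~2, because all norms of $\alpha$ are finite. So it holds for every $\mu$. By (\ref{incr}), the series $X:=\sum_jY_j$ converges in $\cg$, and $\|X\|_{2k}\leq\rho/2$. As $\Phi$ is continuous and $\|\varphi_j\|_0\to0$, we obtain $\Phi(X)=\alpha$. The resulting bound for each $\|X\|_q$ depends on $\alpha$ only through upper bounds for finitely many of its norms. This proves the last assertion.
\end{proof}

\section{Proof of the theorem}

Part (a) is the case $\Sigma=\{\id\}$ of the next proposition, and part (b) is obtained in the course of its proof. Following \cite{GN}, we call a Lie group \emph{strongly $C^0$-regular} if the definition of regularity is satisfied for all continuous paths in the Lie algebra, with the topology of uniform convergence. This implies regularity.

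\begin{prop}\label{main}
Let $\Sigma$ be a group of lattice symmetries, and let $G^\Sigma\sub G$ and $\cg^\Sigma\sub\cg$ consist of the elements commuting with $\Sigma$. Then the topological group $G^\Sigma$ is a strongly $C^0$-regular Lie group with Lie algebra $\cg^\Sigma$. For $\gamma\in\cC^\Sigma:=C([0,1],\cg^\Sigma)$, the curve $\eta^\gamma$ has left logarithmic derivative $\gamma$. The identity component of $G^\Sigma$ is $\evol(\cC^\Sigma)$.
\end{prop}

\begin{proof}
\emph{The chart.} The set
\[
O:=\{\alpha\in G\colon\|\alpha\|_{30k}<2,\ \|\alpha-\id\|_0<\ve(2)\}
\]
is an open identity neighbourhood in $G$. By Lemma~\ref{newton}, $\Phi$ restricts to a continuous bijection from the open set $W\cap\Phi^{-1}(O)$ onto $O$. Its inverse $\Psi$ maps bounded sets to bounded sets. By Lemmas~\ref{param}(d) and \ref{aut}, we have $\|\Psi(\alpha)-\Psi(\beta)\|_0\ls\|\alpha-\beta\|_0$. Hence $\Psi$ is sequentially continuous by (\ref{interp}), and so it is a homeomorphism.

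\emph{The map $F:=\Psi\circ\evol$ is smooth on the open set $\evol^{-1}(O)\sub\cC$.} Fix $\gamma$ in this set and $\xi\in\cC$. Put $X:=F(\gamma)$ and, for small $\lambda$, put $Y_\lambda:=F(\gamma+\lambda\xi)-X$. By (\ref{taylor}),
\[
\|\Phi(X+Y_\lambda)\Phi(X)^{-1}-\id-\lambda\Theta(\gamma,\xi)\|_0={\mathcal O}(\lambda^2).
\]
Thus $\|Y_\lambda\|_0={\mathcal O}(|\lambda|)$ by Lemma~\ref{param}(d). The $Y_\lambda$ are bounded in $\cg$, so (\ref{interp}) gives $\|Y_\lambda\|_k={\mathcal O}(|\lambda|^{3/4})$. By Lemma~\ref{param}(b) and (c), the difference
\[
Y_\lambda-\lambda M(X)^{-1}\Theta(\gamma,\xi)
\]
is ${\mathcal O}(|\lambda|^{3/2})$ in $\|.\|_0$. It is also bounded in $\cg$. By (\ref{interp}) with $q=4s$, it is ${\mathcal O}(|\lambda|^{9/8})$ in every norm $\|.\|_s$. Therefore
\[
dF(\gamma,\xi)=M(F(\gamma))^{-1}\Theta(\gamma,\xi).
\]
Since $F$ is continuous, Lemmas~\ref{calc} and \ref{param}(b) show that it is smooth. In particular, $dF(0,\xi)=\int_0^1\xi_t\,dt$.

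\emph{Symmetries.} Conjugation by a lattice symmetry preserves all norms. It commutes with $P$, $T_r$ and $\sigma$, because the lexicographic order is translation invariant. It commutes with $\evol$ by uniqueness of evolutions, and hence with $\Phi$. Since $\Phi$ is injective on the invariant set $W$, an element $X\in W$ commutes with every lattice symmetry that commutes with $\Phi(X)$, and so does the path $\sigma X$. Together with Lemma~\ref{newton}, this proves part (b) of the theorem. It also shows that $\Psi$ restricts to a chart of $G^\Sigma$ with values in the closed subspace $\cg^\Sigma$, and that $F$ restricts to a smooth map from an open subset of $\cC^\Sigma$ to $\cg^\Sigma$.

\emph{The Lie group structure.} We use the following standard criterion (see \cite[Theorem~II.2.1]{Nee}). Suppose that a topological group has a chart about the identity in which multiplication, inversion and each inner automorphism are smooth near the identity. Then it is a Lie group, and a restriction of the given chart is a smooth chart.

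For $X,Y\in\cg^\Sigma$, let $\pi(X,Y)\in\cC^\Sigma$ be equal to $2(\sigma X)_{2t}$ for $t\leq\frac12$ and to $2(\sigma Y)_{2t-1}$ for $t\geq\frac12$. By uniqueness of evolutions,
\begin{gather*}
\Phi(X)\Phi(Y)=\evol(\pi(X,Y)),\qquad\Phi(X)^{-1}=\evol\big(t\mapsto-(\sigma X)_{1-t}\big),\\
\alpha\Phi(X)\alpha^{-1}=\evol(\Ad(\alpha)\circ\sigma X)\qquad(\alpha\in G^\Sigma).
\end{gather*}
In the chart $\Psi$, each of the three operations is thus a continuous linear map followed by $F$. So $G^\Sigma$ is a Lie group. We identify its tangent space at $\id$ with $\cg^\Sigma$ by means of $\Psi$.

\emph{Regularity.} The map $\evol\colon\cC^\Sigma\to G^\Sigma$ is smooth near $0$. It is smooth near any $\gamma$, because $\evol(\gamma+\xi)=\evol(\Gamma(\gamma,\xi))\evol(\gamma)$ and $\Gamma(\gamma,\cdot\,)$ is continuous linear. For $t,t+\lambda\in[0,1]$, we have
\[
(\eta_t^\gamma)^{-1}\eta^\gamma_{t+\lambda}=\evol(\lambda\gamma^{t,\lambda}),\qquad\mbox{where }\gamma_\tau^{t,\lambda}:=\gamma_{t+\lambda\tau}.
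\]
As $\lambda\to0$, the path $\gamma^{t,\lambda}$ tends to the constant path $\gamma_t$. Since $F$ is $C^1$ and $F(0)=0$, it follows that $F(\lambda\gamma^{t,\lambda})/\lambda\to\gamma_t$. Hence $\eta^\gamma$ is a $C^1$-curve with left logarithmic derivative $\gamma$.

\emph{The Lie algebra.} The derivative of $X\mapsto F(\Ad(\alpha)\circ\sigma X)$ at $0$ is $\Ad(\alpha)$, by (\ref{sigma}). So $\Ad$ is the adjoint action of the Lie group. Its derivative at the identity is the Lie bracket, and by (\ref{Adint}) this is the commutator of derivations.

\emph{The identity component.} For each $\gamma$, the map $\Gamma(\gamma,\cdot\,)$ is a bijection of $\cC^\Sigma$. Lemma~\ref{picard}(b) therefore shows that $\evol(\cC^\Sigma)$ is closed under products and, taking $\xi=-\gamma$, under inverses. This subgroup is connected, and it is open because it contains $O\cap G^\Sigma$. So it is the identity component.
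\end{proof}

\appendix
\section{Proofs of the lemmas in Section~\ref{prelim}}

For finite $\Lambda$, let $U_\Lambda$ be the compact group of products $\prod_{x\in\Lambda}u_x$ with $u_x\in U_x$. It spans $A_\Lambda$, and its Haar measure is the image of the product of the Haar measures of the $U_x$.

\head{Proof of Lemma~\ref{aut}.} The identity $\|[\alpha^{-1}(u),v]\|=\|[u,\alpha(v)]\|$ gives $\|\alpha^{-1}\|_s=\|\alpha\|_s$. For $v\in U_y$, apply (\ref{comm}) to $\|[\alpha(b),v]\|=\|[b,\alpha^{-1}(v)]\|$. This gives (\ref{act}).

For finite $\Lambda$, put $V:=\int_{U_\Lambda}\alpha(u)\beta(u)^*\,du$. Replacing one factor of $u$ at a time, we see that $\|V-1\|\leq|\Lambda|\,\|\alpha-\beta\|_0$. By invariance of Haar measure, $\alpha(b)V=V\beta(b)$ for $b\in U_\Lambda$, and hence for $b\in A_\Lambda$. For such $b$,
\[
\|\alpha(b)-\beta(b)\|=\|\alpha(b)(1-V)+(V-1)\beta(b)\|\leq2|\Lambda|\,\|\alpha-\beta\|_0\|b\|.
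\]
For general $b\in A_\infty$, apply this to the dyadic pieces, which satisfy $\|b^{(n)}\|\ls2^{-n\ell}\|b\|_{x,2\ell}$. Summing over $n$ gives (\ref{diff}).

The two estimates for products follow at once. Thus multiplication, inversion and the action preserve boundedness. By (\ref{diff}) and the identity $\alpha^{-1}-\beta^{-1}=\alpha^{-1}(\beta-\alpha)\beta^{-1}$, they take convergent sequences to sequences converging in the norm of index $0$. So they are continuous, by (\ref{interp}).\eop

\head{Proof of Lemma~\ref{proj}.} Let $D$ be the right side of (\ref{der}). From (\ref{comm}) and the Jacobi identity, respectively,
\[
\|[h_z,b]\|\ls D\br{x-z}^{-s-\ell},\qquad
\omega_y([h_z,b])\ls D\big(\br{y-z}^{-s-\ell}+\br{y-x}^{-s-\ell}\big).
\]
Estimate $\omega_y([h_z,b])$ by the second bound if $\br{x-z}\leq\br{x-y}/2$, and by the first otherwise. This gives $\|[h_z,b]\|_{x,s}\ls D\br{x-z}^{-\ell}$, and summation over $z$ proves (\ref{der}). In particular, $\delta_h\in\cg$ and
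\begin{equation}\label{dh}
\|\delta_h\|_s\ls|h|_{s+2\ell},
\end{equation}
which yields the bound for $P$.

We treat the remaining two assertions together. Either let $\varphi\in\cg$ and $\kappa:=0$, or let $\varphi=\alpha-\id$ and $\kappa:=1$. In both cases,
\begin{equation}\label{leib}
\varphi(ab)=\varphi(a)b+a\varphi(b)+\kappa\varphi(a)\varphi(b)\qquad(a,b\in A_{\rm loc}).
\end{equation}
Put $e:=\|\varphi\|_0$ and $h:=h(\varphi)$, and let $V_x$ be as in (\ref{defh}). Applying (\ref{leib}) to $uu^*=1$ gives
\begin{equation}\label{skew}
\|V_x+V_x^*\|\leq\kappa e^2.
\end{equation}
Fix $y\in\Z^d$ and $v\in U_y$. Write $\Lambda:=B(y,2r)=\{x_1<\cdots<x_m\}$, so that $m\leq(4r)^d$, and put
\[
V_\Lambda:=\int_{U_\Lambda}\varphi(u)u^*\,du.
\]
For $u=u_1\cdots u_m$ with $u_i\in U_{x_i}$, write $u_{<i}:=u_1\cdots u_{i-1}$. Telescoping gives $\|\varphi(u_{<i})\|\leq me$, $\|V_\Lambda\|\leq me$ and
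\[
\varphi(u)u^*=\sum_{i=1}^m\big(u_{<i}+\kappa\varphi(u_{<i})\big)\,\varphi(u_i)u_i^*\,u_{<i}^*.
\]
Let $V_x'$ be the average of $V_x$ under conjugation by the groups $U_z$ with $z\in\Lambda$ and $z<x$. Integrating the last identity, we get $\|V_\Lambda-\sum_{x\in\Lambda}V_x'\|\leq\kappa m^2e^2$. On the other hand, substituting $vu$ for $u$ in the definition of $V_\Lambda$ and using (\ref{leib}), we get $\varphi(v)=[V_\Lambda,v]-\kappa\varphi(v)V_\Lambda$. Hence
\[
\Big\|\varphi(v)-\sum_{x\in\Lambda}[V_x',v]\Big\|\leq3\kappa m^2e^2.
\]

It remains to compare this sum with $(P\varphi)(v)=\sum_x[h_x,v]$. Both $\|[V'_x,v]\|$ and $\|[h_x,v]\|$ are at most $2\omega_y(V_x)$. So the sites $x\notin B(y,r)$ contribute $\ls r^{-s}\|\varphi\|_{s+\ell}$ to either sum.

If $x\in B(y,r)$, then $B(x,r)\sub\Lambda$. The average defining $V_x'$ agrees with $E_{\{z\colon z\geq x\}}$ on $A_\Lambda$. Hence (\ref{skew}) and (\ref{tail}) give
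\[
\|V_x'-h_x\|\leq2\|V_x-E_{B(x,r)}V_x\|+\kappa e^2\ls r^{-s-d}\|\varphi\|_{s+2\ell}+\kappa e^2.
\]
There are at most $(2r)^d$ such sites. Altogether,
\[
\|\varphi-P\varphi\|_0\ls\kappa r^{2d}e^2+r^{-s}\|\varphi\|_{s+2\ell}.
\]
For $\kappa=1$, this implies (\ref{quad}). For $\kappa=0$, take $s=1$ and let $r\to\infty$ to obtain $P\varphi=\varphi$.\eop

\head{Proof of Lemma~\ref{lie}.} We have $X=\delta_h$ with $h:=h(X)$ and $|h|_s\leq\|X\|_s$. Apply (\ref{der}) to $b=Y(u)$, and then exchange $X$ and $Y$. This gives (\ref{bra}). The derivation $\Ad(\alpha)X$ belongs to the interaction $(\alpha(h_x))_x$, so (\ref{Ad}) follows from (\ref{act}) and (\ref{dh}). Likewise, (\ref{trunc}) follows from (\ref{tail}) and (\ref{dh}).

Finally,
\[
\Ad(\beta)X-\Ad(\alpha)X=(\beta-\alpha)X\alpha^{-1}+\beta X(\beta^{-1}-\alpha^{-1}).
\]
By (\ref{diff}) and (\ref{der}), this tends to $0$ in $\|.\|_0$ as $\beta\to\alpha$ in $G$. Together with (\ref{Ad}) and (\ref{interp}), this proves that $\Ad$ is jointly continuous.\eop

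\end{document}
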